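\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[theo]{Remark}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dias}{dias}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\bary}{bar}
\newcommand{\id}{\mathrm{id}}

\title[Thin actions and minimal sets]{Thin actions and minimal sets in CAT(0)-spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cavallucci and Sambusetti showed that a packed, geodesically complete
CAT$(0)$-space with a thin, almost-cocompact action is covered by the minimal
sets of isometries of small translation length. We give a short proof, which
treats elliptic, hyperbolic and parabolic isometries alike and improves the
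constant.
\end{abstract}

\maketitle

\section{Introduction}

By the Margulis--Heintze Lemma, a closed manifold of bounded negative curvature
cannot have tiny injectivity radius everywhere. For a discrete group $\Gamma$ of
isometries of a metric space $X$, the quantity at stake is the \emph{diastole}
$$\dias(\Gamma,X)=\sup_{x\in X}\sys(\Gamma,x),\qquad
\sys(\Gamma,x)=\inf_{g\in\Gamma^*}d(x,gx),$$
where $\Gamma^*=\Gamma\setminus\{\id\}$. Actions with small diastole are called
\emph{thin}. In non-positive curvature they do exist, as flat tori and graph
manifolds show, but Buyalo \cite{Buy90} in low dimension and Cao--Cheeger--Rong
\cite{CCR01} in general proved that they force the manifold to split locally.

Cavallucci and Sambusetti \cite{CS26} extended this to CAT$(0)$-spaces. They
replace the lower curvature bound by a packing condition, and they allow torsion
and non-compact quotients. The purpose of this note is to give a simpler proof
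of their main theorem (the terminology is recalled in Section \ref{sec-prel}).

\begin{theorem}[\cite{CS26}; extract from Theorem \ref{theo-main}]
\label{theo-intro}
Given $P_0,r_0>0$ there are $\lambda_0,\eta_0>0$ for which the following holds.
If a complete, geodesically complete, $(P_0,r_0)$-packed \textup{CAT}$(0)$-space
$X$ has a discrete, almost-cocompact group of isometries $\Gamma$ with
$\dias(\Gamma,X)<\eta_0$, then
$$X=\bigcup_{g\in\Gamma^*,\ \ell(g)\le\lambda_0}\Min(g).$$
\end{theorem}

Theorem \ref{theo-main} also contains the quantitative form of this result,
\cite[Theorem 3.1]{CS26}. (Numbering and comparisons refer throughout to the
arXiv version of \cite{CS26}.) Any $\lambda_0$ up to the Margulis constant is
allowed, and we obtain
$$\eta_0=\frac{\lambda_0}{2I_0-1}\qquad\text{in place of}\qquad
\frac{\lambda_0}{(2I_0-1)(3\cdot2^{S_0-1}-2)},$$
where $I_0,S_0\ge1$ are the bounds on the index and on the nilpotency step in the
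Margulis Lemma.

\medskip
As in \cite{BGS85}, \cite{Gel11} and \cite{CS26}, we take an extremal point $x$
of a function built from the displacements, and improve it by extending a
geodesic $[y,x]$ beyond $x$. In \cite{CS26} the point $y$ is the projection of
$x$ on an invariant convex set, whose construction depends on the torsion and on
the type of a short central element. The function may then stay constant for a
while along the extension. To cope with this one orders the extremal points,
selects a maximal one, and follows a whole ray, using parallelism and a
connectedness argument.

We choose $y$ differently. In a virtually nilpotent group, averaging brings
\emph{all} the elements of the normal nilpotent subgroup to their translation
lengths, in the limit, without increasing any displacement (Lemma
\ref{lemma-average}). For such a $y$ the gain at $x$ is of first order, so the
contradiction is immediate and none of the constructions above is needed. If
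$\Gamma$ is torsion-free this is the entire proof. In general one more elementary
fact is used, namely that thinness passes to subgroups of bounded index (Lemma
\ref{lemma-short}).

Several ingredients are borrowed. Working with $d(x,gx)-\ell(g)$, and moving away
from the fixed point of a finite group, both come from Gelander's argument for
symmetric spaces \cite[Section 2]{Gel11}. The penalization by the distance in
Lemma \ref{lemma-short} is Ekeland's device \cite{Eke74}. Minimizing over limits
of orbits is a standard way to produce equivariant harmonic maps, and Lemma
\ref{lemma-average} can be seen as an elementary counterpart, for nilpotent
groups, of the invariant flats found in this way by Izeki and Karlsson
\cite{IK24}. Its proof relies on the classical quadratic distortion of central
commutators.

\section{Preliminaries}
\label{sec-prel}

\subsection{Geodesically complete CAT(0)-spaces}
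Throughout, $X$ is a complete CAT$(0)$-space; see \cite{BH99} for the basic
theory. It is \emph{geodesically complete} if every geodesic segment lies on a
geodesic line. In that case, given $y\ne x$, we can prolong $[y,x]$ beyond $x$,
and for $t\ge0$ we write $x_t$ for the point of the prolongation with
$d(x,x_t)=t\,d(y,x)$. Every convex function $u$ on $X$ satisfies
\begin{equation}\label{eq-extension}
u(x_t)\ \ge\ u(x)+t\,\big(u(x)-u(y)\big).
\end{equation}

The \emph{barycenter} $\bary(p_1,\dots,p_m)$ is the unique minimum point of
$\sum_i d(\cdot,p_i)^2$. It does not depend on the order of the points, it
commutes with isometries, and by \cite[Theorem 6.3]{Stu03}
\begin{equation}\label{eq-bary}
d\big(\bary(p_1,\dots,p_m),\bary(q_1,\dots,q_m)\big)\ \le\
\frac1m\sum_{i=1}^m d(p_i,q_i).
\end{equation}

\subsection{Isometries and almost-cocompact groups}
The displacement function $d_g(x)=d(x,gx)$ of an isometry $g$ is convex and
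$2$-Lipschitz, and we have $d_{g^{-1}}=d_g$ and $d_{gh}\le d_g+d_h$. We put
$\ell(g)=\inf d_g$ and $\Min(g)=\{d_g=\ell(g)\}$, a possibly empty set.

A group of isometries $\Gamma$ is \emph{discrete} if all the sets
$\{g\in\Gamma: d_g(x)\le r\}$ are finite. The subgroup generated by such a set is
denoted by $\overline\Gamma_r(x)$. By discreteness, given $x$ and $r$ there are
$r'>r$ and a neighbourhood $U$ of $x$ such that, for all $g\in\Gamma$,
\begin{equation}\label{eq-gap}
d_g(x)>r\quad\Longrightarrow\quad d_g>r'\ \text{ on }U.
\end{equation}
The group $\Gamma$ is \emph{almost-cocompact} if, for each $\delta>0$, the set
$\{\sys(\Gamma,\cdot)\ge\delta\}$ is covered by the $\Gamma$-translates of a
compact set.

\subsection{Packing and the Margulis Lemma}
The space $X$ is \emph{$(P_0,r_0)$-packed} if no ball of radius $3r_0$ contains
more than $P_0$ points at mutual distances greater than $2r_0$. A complete,
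geodesically complete, packed CAT$(0)$-space is proper \cite{CS22}. Apart from
this, packing enters only through the Margulis Lemma of Breuillard, Green and
Tao, which we state with the same constants as in \cite{CS26}.

\begin{theo}[{\cite[Corollaries 11.2 and 11.17]{BGT12}}]\label{theo-BGT}
There are $\varepsilon_0>0$ and $I_0,S_0\ge1$, depending only on $P_0,r_0$, with
the following property. Let $\Gamma$ be a discrete group of isometries of a
complete, geodesically complete, $(P_0,r_0)$-packed \textup{CAT}$(0)$-space $X$,
let $x\in X$ and let $0<\lambda\le\varepsilon_0$. Then
$\overline\Gamma_\lambda(x)$ has normal subgroups $\Lambda\subseteq\Delta$ such
that $\Lambda$ is finite, $\Delta$ has index at most $I_0$, and $\Delta/\Lambda$
is nilpotent of step at most $S_0$.
\end{theo}

The bound $S_0$ will not be used.

\section{Thin actions and minimal sets}

Here is the precise form of Theorem \ref{theo-intro}.

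\begin{theo}\label{theo-main}
Let $\Gamma$ be a discrete, almost-cocompact group of isometries of a complete,
geodesically complete, $(P_0,r_0)$-packed \textup{CAT}$(0)$-space $X$. If
$0<\lambda\le\varepsilon_0$ and $\dias(\Gamma,X)<\lambda/(2I_0-1)$, then
$$X=\bigcup_{g\in\Gamma^*,\ \ell(g)<\lambda}\Min(g).$$
\end{theo}

Two lemmas prepare the proof. The first one provides the direction in which to
move.

\begin{lemma}\label{lemma-average}
Let $G$ be a countable group of isometries of a complete \textup{CAT}$(0)$-space
$X$. Let $\Lambda\subseteq\Delta$ be normal subgroups of $G$, with $\Lambda$ and
$G/\Delta$ finite and $\Delta/\Lambda$ nilpotent. Then for every $x\in X$ there
is a sequence $(y_n)$ in $X$ such that
$$\lim_n d_h(y_n)\le d_h(x)\ \text{ for all }h\in G,\qquad
\lim_n d_g(y_n)=\ell(g)\ \text{ for all }g\in\Delta.$$
\end{lemma}

\begin{proof}
Consider the functions on $G$ of the form $L(h)=\lim_n d_h(y_n)$, for some
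sequence $(y_n)$, which satisfy $L(h)\le d_h(x)$ for all $h$. They form a
non-empty closed subset of the compact metrizable space $\prod_h[0,d_h(x)]$. So
one of them is minimal for the pointwise order: enumerate $G=\{h_j\}$ and
minimize $\sum_j2^{-j}\arctan L(h_j)$. We fix this $L$ and its sequence $(y_n)$.

Since $L$ is symmetric and subadditive, its zero set is a subgroup. Let $K$ be
the largest normal subgroup of $G$ on which $L$ vanishes; then $L$ descends to
$Q=G/K$. Let $a_1,\dots,a_m$ be a list of elements of $Q$, possibly with
repetitions, which every conjugation of $Q$ merely rearranges. We claim that
\begin{equation}\label{eq-average}
L(h)\le\frac1m\sum_{i=1}^m L\big(a_{\pi(i)}^{-1}\,h\,a_i\big)
\qquad\text{for all $h$ and all permutations $\pi$.}
\end{equation}
Indeed, lift the $a_i$ to $G$ and set $y_n'=\bary(a_1y_n,\dots,a_my_n)$. By
\eqref{eq-bary},
$$d_h(y_n')\le\frac1m\sum_{i=1}^m d\big(a_{\pi(i)}y_n,\,ha_iy_n\big).$$
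Hence, along a diagonal subsequence, each $d_h(y_n')$ has a limit $L'(h)$, which
for every $\pi$ is at most the right-hand side of \eqref{eq-average}. Choosing
$\pi$ with $a_{\pi(i)}=ha_ih^{-1}$ in $Q$ gives $L'(h)\le L(h)$. By minimality
$L'=L$, and the claim follows.

Apply \eqref{eq-average} to the list of the elements of $\Lambda$, with
$h\in\Lambda$ and $a_{\pi(i)}=ha_i$. We get $L(h)=0$. So $\Lambda\subseteq K$,
and the image $N$ of $\Delta$ in $Q$ is nilpotent.

Next let $z$ be central in $N$ and let $M\ge1$. As $N$ is normal and of finite
index in $Q$, the element $z$ has finitely many conjugates $z=z_1,z_2,\dots,z_r$
in $Q$, all central in $N$. Apply \eqref{eq-average} to $h=z$ and to the list
$(z_i^k)_{1\le i\le r,\,0\le k<M}$, with the permutation that sends each of
$z^0,\dots,z^{M-1}$ cyclically to the next and fixes the other entries. This
gives $rM\,L(z)\le L(z^M)+(r-1)M\,L(z)$, that is,
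\begin{equation}\label{eq-power}
M\,L(z)\le L(z^M).
\end{equation}
If moreover $z=[a,b]$ with $a,b\in N$, then $z^{M^2}=[a^M,b^M]$, so
\eqref{eq-power} yields $M^2L(z)\le2M\,(L(a)+L(b))$ for every $M$. Thus $L(z)=0$.
The same applies to all conjugates of $z$, so $z$ is trivial by the definition of
$K$. But a non-abelian nilpotent group has a non-trivial central commutator, in
the last non-trivial term of its lower central series. Therefore $N$ is abelian.

Now \eqref{eq-power} holds for every $g\in\Delta$, and for any $p\in X$ we obtain
$$M\,L(g)\le L(g^M)\le d_{g^M}(x)\le M\,d_g(p)+2d(x,p).$$
Dividing by $M$ and letting $M\to\infty$ gives $L(g)\le d_g(p)$. Hence
$L(g)=\ell(g)$.
\end{proof}

The second lemma provides a short element of $\Delta$.

\begin{lemma}\label{lemma-short}
Let $\Gamma$ be a discrete group of isometries of a proper, geodesically complete
\textup{CAT}$(0)$-space $X$, and let $x$ be a point with $\sys(\Gamma,x)>0$. Let
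$\Delta$ be a subgroup of finite index $I$ in $\overline\Gamma_\lambda(x)$. If
$(2I-1)\dias(\Gamma,X)<\lambda$, then $d_g(x)<\lambda$ for some non-trivial
$g\in\Delta$.
\end{lemma}

\begin{proof}
Choose $R>(I-1)/2$ with $(I+2R)\dias(\Gamma,X)<\lambda$. Since $X$ is proper and
the systole is bounded, the continuous function
$$\psi=R\,\sys(\Gamma,\cdot)-d(x,\cdot)$$
has a maximum point $w$. Put $s=\sys(\Gamma,w)$. From $\psi(w)\ge\psi(x)>0$ we get
$s>0$ and $d(x,w)<Rs$. Let $F$ be the group generated by the finite symmetric set
$S=\{h\in\Gamma: d_h(w)=s\}$. Every $f\in F$ of word length at most $I$ satisfies
$$d_f(x)\le Is+2Rs<\lambda.$$
In particular $F\subseteq\overline\Gamma_\lambda(x)$. List the elements of $F$ as
$f_0=\id,f_1,f_2,\dots$ by non-decreasing word length. Then $f_0,\dots,f_j$ span
a connected subgraph of the Cayley graph, so $f_i^{-1}f_j$ has length at most $j$
whenever $i\le j$. If $\#F>I$, two of $f_0,\dots,f_I$ lie in the same left coset
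of $\Delta$, and the corresponding $g=f_i^{-1}f_j$ is the element we want.

It remains to exclude $\#F\le I$. In that case the barycenter $y$ of the points
$f_jw$ is fixed by $F$, so $y\neq w$. Since $d(f_jw,w)\le js$, inequality
\eqref{eq-bary} gives $d(y,w)\le(I-1)s/2<Rs$. Prolong $[y,w]$ beyond $w$. By
\eqref{eq-extension} we have $d_h(w_t)\ge(1+t)s$ for $h\in S$, and so, by
\eqref{eq-gap}, $\sys(\Gamma,w_t)\ge(1+t)s$ for small $t>0$. Then
$\psi(w_t)-\psi(w)\ge t\,(Rs-d(y,w))>0$, against the choice of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}]
Let $\Sigma=\{h\in\Gamma^*:\ell(h)<\lambda\}$ and define
$$u_h=\frac{d_h-\ell(h)}{\lambda-\ell(h)}\quad(h\in\Sigma),\qquad\qquad
\Phi=\prod_{h\in\Sigma}\min\{1,u_h\}.$$
Each $u_h$ is convex and non-negative, its zero set is $\Min(h)$, and $u_h<1$
exactly where $d_h<\lambda$. So the product is locally finite, and $\Phi$ is a
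continuous $\Gamma$-invariant function on $X$ with zero set
$\bigcup_{h\in\Sigma}\Min(h)$. Suppose, for a contradiction, that $\Phi$ is not
identically zero.

\medskip
\noindent\textbf{Step 1: $\Phi$ has a maximum point $x$.}\\
Wherever $d_h<\lambda$ we have $u_h\le d_h/\lambda$, hence
$\lambda\Phi\le\sys(\Gamma,\cdot)$. By almost-cocompactness, each set
$\{\Phi\ge c\}$ with $c>0$ is covered by the translates of a compact set. So
$\Phi$ attains a positive maximum at some point $x$, and $\sys(\Gamma,x)>0$.

Let $T=\{h\in\Sigma:d_h(x)\le\lambda\}$ and $k=\#T$. We have $0<u_h(x)\le1$ for
$h\in T$, and by \eqref{eq-gap} all the other factors of $\Phi$ equal $1$ near
$x$.

\medskip
\noindent\textbf{Step 2: $\Phi$ takes larger values near $x$.}\\
Let $\Lambda\subseteq\Delta$ be the subgroups of
$G=\overline\Gamma_\lambda(x)$ given by Theorem \ref{theo-BGT}; note that
$T\subseteq G$. By Lemma \ref{lemma-short} there is $g\in\Delta\cap T$ with
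$u_g(x)<1$. For $n$ large, the point $y=y_n$ of Lemma \ref{lemma-average}
satisfies
$$u_g(y)\le\tfrac12\,u_g(x),\qquad
u_h(y)\le\big(1+\tfrac1{4k}\big)u_h(x)\quad\text{for all }h\in T.$$
In particular $y\ne x$. Prolonging $[y,x]$ beyond $x$, we get from
\eqref{eq-extension}
$$u_g(x_t)\ge\big(1+\tfrac t2\big)u_g(x),\qquad
u_h(x_t)\ge\big(1-\tfrac t{4k}\big)u_h(x)\quad\text{for all }h\in T.$$
For small $t>0$ all these lower bounds lie in $(0,1)$. Therefore
$$\Phi(x_t)\ \ge\ \big(1+\tfrac t2\big)\big(1-\tfrac t{4k}\big)^{k-1}\Phi(x)
\ \ge\ \big(1+\tfrac t2\big)\big(1-\tfrac t4\big)\Phi(x)\ >\ \Phi(x),$$
which contradicts Step 1.
\end{proof}

\begin{obs}
Lemma \ref{lemma-short} is needed only because of torsion. If $\Gamma$ is
torsion-free, take $h\in\Gamma^*$ realizing the systole at $x$, and let $g$ be a
power $h^j\in\Delta$ with $1\le j\le I_0$. In this case the weaker assumption
$\dias(\Gamma,X)<\lambda/I_0$ is enough.
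\end{obs}

\end{document}
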